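\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{redrule}{Reduction rule}
\newcommand{\De}{\mathit{De}}

\title{A quadratic vertex kernel for cograph edge editing\\ with one reduction rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that cograph edge editing has a kernel with at most $32k^2+10k$
vertices. The previous bound, $O(k^2\log k)$, is due to Crespelle, Pellerin and
Thomassé. It rests on four reduction rules and on a lemma about paths in trees,
which is responsible for the logarithm. Our proof is shorter and uses a single
rule, which deletes a vertex. The point is that a deleted vertex can be put back
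at no cost when it is guarded by two unedited vertices. This adapts to cographs
an argument of Dumas and Perez for trivially perfect graphs. The same kernel
works for the deletion and completion problems.
\end{abstract}

\section{Introduction}

A graph modification problem asks how far a graph is from a given class, the
distance being a number of elementary changes. When the changes concern edges,
one may allow only removals, only insertions, or both. This gives the
\emph{deletion}, \emph{completion} and \emph{editing} problems. They model the
correction of errors in data whose structure is known in advance.

Since these problems are usually NP-hard, they are often studied with the number
$k$ of allowed changes as a parameter; see the survey~\cite{CDFG}. A
\emph{kernel} is a polynomial-time algorithm which replaces an instance by an
equivalent one whose size is bounded in terms of $k$, and the aim is to make this
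bound small. For example, $2k$ vertices suffice for editing toward disjoint
unions of cliques~\cite{CC,CM}, and $O(k^2)$ vertices suffice for editing toward
trivially perfect graphs~\cite{DP}.

Both classes are contained in the class of cographs, the graphs without an
induced path on four vertices. Guillemot, Havet, Paul and Perez~\cite{GHPP}
obtained kernels with $O(k^3)$ vertices for the three cograph problems. For
editing, Crespelle, Pellerin and Thomassé~\cite{CPT} lowered the bound to
$O(k^2\log k)$. They keep three rules on modules and add a fourth one, which finds
forced edits inside a nested family of approximate modules. To show that it
applies, they prove that a large forest covered by few paths contains a sparsely
covered path, and then extract the nested family from that path. They suggested
that a quadratic bound should hold, and the question is still listed as open
in~\cite{LS}.

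We give a simpler proof of their theorem, and it yields the quadratic bound. We
never look for forced edits. The edited vertices cut the cotree of the target
cograph into fewer than $4k$ paths, and one rule deletes a vertex whenever more
than $8k+4$ vertices hang from one of these paths. The safeness of the rule comes
down to an averaging step and three explicit paths on four vertices. The only
outside results we need are the existence of cotrees and a polynomial-time
algorithm for maximum matching.

Several ideas come from earlier work. The closest is the rule of Dumas and
Perez~\cite{DP} for the shaft of a \emph{comb} in trivially perfect editing. They
keep at least $2k+1$ vertices at each end of the shaft, find an unedited vertex at
each end, and let the teeth in between imitate the cheapest one.
Lemma~\ref{lem:reinsert} is a cograph counterpart of their argument. Their proof
uses a decomposition of trivially perfect graphs around a maximal clique, and
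they need further rules for modules and for teeth. Here one rule and its
complement cover all cases. Deleting a vertex from the middle of a long nested
structure also appears in the kernels for threshold and chain graphs
of~\cite{DDLS}. Imitating the cheapest vertex of a module, and cutting the cotree
at the common ancestors of edited vertices, are both already in~\cite{GHPP}.

\section{Notations}

Graphs are finite and simple. The input graph is $G=(V,E)$, its complement is
$\overline G$, and $N(x)$ is the neighborhood of $x$ in $G$. We write $P_4$ for
the path on four vertices. A \emph{cograph} is a graph with no induced $P_4$.
Induced subgraphs and complements of cographs are cographs.

For a set $S$ of pairs of vertices, let $G\vartriangle S=(V,E\vartriangle S)$. A
vertex is \emph{edited} by $S$ if it lies in a pair of $S$. We call $S$ a
\emph{solution} for $G$ if $G\vartriangle S$ is a cograph. The \emph{cograph
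editing} problem asks, given $(G,k)$, whether $G$ has a solution of size at most
$k$. Note that $G$ and $\overline G$ have the same solutions. We assume $k\geq1$,
since the case $k=0$ is decided by inspecting all sets of four vertices.

Every nonempty cograph $H$ has a \emph{cotree}~\cite{CLS}. This is a rooted tree
whose leaves are the vertices of $H$ and whose internal nodes are labelled $+$ or
$\oplus$, such that two vertices are adjacent exactly when their lowest common
ancestor is labelled $\oplus$. We take cotrees to be \emph{binary}, meaning that
every internal node has exactly two children. This is achieved by replacing a
node with more children by several nodes with the same label. Exchanging the two
labels gives a cotree of $\overline H$. For a node $u$ of a rooted tree, $\De(u)$
is the set of leaves of the subtree rooted at $u$.

\section{Modules and reduction rules}

A vertex $x\notin M$ \emph{splits} a set $M$ if it has both a neighbor and a
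non-neighbor in $M$. A \emph{module} is a set that no outside vertex splits.

The kernels of~\cite{GHPP,CPT} start with three rules on modules. Their effect is
that only $O(k)$ unedited vertices hang from each node of the cotree, and the
remaining work is to bound the number of nodes. We use none of these rules. All we
need about modules is the following folklore fact.

\begin{lemma}\label{lem:module}
Let $M$ be a module of a graph $H$ and let $x\in M$. If $H[M]$ and
$H[(V(H)\setminus M)\cup\{x\}]$ are cographs, then $H$ is a cograph.
\end{lemma}

\begin{proof}
The graph $P_4$ has no module of size two or three. So an induced $P_4$ of $H$
either lies in $M$ or has at most one vertex in $M$. In the latter case this
vertex, if there is one, can be replaced by $x$. Both cases contradict the
hypothesis.
\end{proof}

Here is the idea of our rule in its simplest case. Let $v$ belong to a module $M$
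of $G$ which induces a cograph, and take a solution for $G-v$ that leaves some
other vertex of $M$ unedited. By Lemma~\ref{lem:module}, discarding all its pairs
that meet $M$ gives a solution for $G$. We now extend this from modules to sets
made of two parts, at the price of needing two unedited vertices.

\section{The single rule: slices and guards}

Let $W\subseteq V$ and $a\in V\setminus W$, and put
\[
P=W\cap N(a),\qquad B=W\setminus N(a).
\]
We call $(W,a)$ a \emph{slice} of $G$ if
\begin{itemize}
\item[(i)] no vertex outside $W$ splits $P$ or splits $B$, and
\item[(ii)] $G[W\cup\{a\}]$ is a cograph.
\end{itemize}
Up to size requirements, (i) says that $(P,B)$ is a homogeneous pair in the sense
of Chvátal and Sbihi~\cite{CS}. For distinct vertices $p,v,q$, we say that the
pair $(p,q)$ \emph{guards} $v$ if there is a slice with $p,v,q\in P$ such that
\begin{itemize}
\item[(iii)] for every $b\in B$, the path $pqb$ is an induced path of $G$.
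\end{itemize}
The set $B$ may be empty, in which case (iii) is void. Figure~\ref{fig:slice}
shows how guards will arise in a cotree.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5]
\node (l) at (0,1.2) {$u_{i-1}$};
\node[draw,rounded corners,minimum size=7mm] (m0) at (0,0) {$a$};
\draw (l)--(m0);
\foreach \x/\lab/\ver in {1/\oplus/p, 2/+/b, 3/\oplus/v, 4/+/{b'}, 5/\oplus/q}{
  \node (n\x) at (\x,1.2) {$\lab$};
  \node[draw,rounded corners,minimum size=7mm] (m\x) at (\x,0) {$\ver$};
  \draw (n\x)--(m\x);}
\node (r) at (6.3,1.2) {root};
\draw (l)--(n1)--(n2)--(n3)--(n4)--(n5);
\draw[dotted] (n5)--(r);
\node at (1,1.65) {$u_i$};
\node at (5,1.65) {$u_j$};
\draw[dashed] (0.6,-0.55) rectangle (5.4,0.55);
\node at (5.65,0) {$W$};
\end{tikzpicture}
\caption{A slice in which $(p,q)$ guards $v$. Each box is a subtree, shown with
one of its leaves. The boxes under $\oplus$ form $P$ and those under $+$ form $B$.}
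\label{fig:slice}
\end{figure}

\begin{lemma}\label{lem:reinsert}
Suppose that $(p,q)$ guards $v$, and let $S'$ be a solution for $G-v$ which edits
neither $p$ nor $q$. Then $G$ has a solution $S$ with $|S|\leq|S'|$.
\end{lemma}

\begin{proof}
Let $(W,a)$ be a slice showing that $(p,q)$ guards $v$. Let $O=V\setminus W$ and
let $H'$ be the cograph $(G-v)\vartriangle S'$. Since $v\in P$, both $B$ and $O$
lie in $H'$. If $B\neq\varnothing$, choose $b\in B$ with the fewest pairs
$bx\in S'$ such that $x\in O$. Define
\[
S=\{xy\in S' : x,y\in O\}\ \cup\ \{b'x : b'\in B,\ x\in O,\ bx\in S'\},
\]
where the second set is empty if $B$ is. By the choice of $b$, the second set is
no larger than the set of pairs of $S'$ between $B$ and $O$. Hence $|S|\leq|S'|$.

Let $H=G\vartriangle S$. By (i), and since $S'$ does not edit $p$, this graph has
the following description.
\begin{itemize}
\item $H[W]=G[W]$ and $H[O]=H'[O]$.
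\item Every vertex of $P$ has, in $O$, the neighbors that $p$ has in $H'$.
\item Every vertex of $B$ has, in $O$, the neighbors that $b$ has in $H'$.
\end{itemize}
In particular $H[W]$ and $H[O\cup\{p\}]=H'[O\cup\{p\}]$ are cographs. If
$B=\varnothing$, then $W$ is a module of $H$, so $H$ is a cograph by
Lemma~\ref{lem:module}.

Assume now that $B\neq\varnothing$, and consider $H'$. As $p$ and $q$ are
unedited, the path $pqb$ is still induced, and no vertex of $O$ splits $\{p,q\}$.
No $x\in O$ is adjacent to $b$ but not to $p,q$, for then $pqbx$ would be an
induced $P_4$. So $O$ is partitioned into three sets:
\begin{itemize}
\item $K$, the vertices adjacent to all of $p,q,b$;
\item $I$, the vertices adjacent to none of $p,q,b$;
\item $A$, the vertices adjacent to $p$ and $q$ but not to $b$.
\end{itemize}
Let $x\in A$. A non-neighbor $y\in K$ of $x$ would give the induced path $xpyb$,
and a neighbor $y\in I$ of $x$ would give the induced path $yxqb$. So all edges
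between $A$ and $K$ are present, and there is no edge between $A$ and $I$.

Returning to $H$, we see that every vertex of $A\cup W$ is adjacent to all of $K$
and to none of $I$. Thus $A\cup W$ is a module of $H$. Since
$H[K\cup I\cup\{p\}]$ is a cograph, by Lemma~\ref{lem:module} it remains to show
that $H[A\cup W]$ is a cograph. This is clear if $A$ is empty. Otherwise, every
$x\in A$ has neighborhood exactly $P$ in $W$. So $A$ is a module of $H[A\cup W]$,
and $H[W\cup\{x\}]$ is isomorphic to $G[W\cup\{a\}]$, a cograph by (ii). As $H[A]$
is a cograph too, Lemma~\ref{lem:module} concludes the proof.
\end{proof}

\begin{redrule}[guard rule]
If, in $G$ or in $\overline G$, a vertex $v$ is guarded by $2k+1$ pairwise
disjoint pairs, delete $v$.
\end{redrule}

\begin{lemma}\label{lem:safe}
The guard rule is safe: $(G,k)$ and $(G-v,k)$ are equivalent. Moreover, one can
find in polynomial time a vertex to which the rule applies, if there is one.
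\end{lemma}

\begin{proof}
Since complementation preserves solutions, it suffices to treat guards in $G$. A
solution for $G$ restricts to a solution for $G-v$. Conversely, a solution for
$G-v$ of size at most $k$ edits at most $2k$ vertices. It therefore misses one of
the $2k+1$ pairs, and Lemma~\ref{lem:reinsert} applies.

To test whether $(p,q)$ guards $v$, try every $a$ adjacent to $p$, $v$ and $q$.
Start from $W_0=\{p,v,q\}$. As long as a vertex outside $W_0$ splits
$W_0\cap N(a)$ or $W_0\setminus N(a)$, add it to $W_0$. The vertex $a$ is never
added, and the final set satisfies (i). If some $W\supseteq\{p,v,q\}$ satisfies
(i)--(iii) with $a$, then $W_0\subseteq W$ throughout, because no vertex outside
$W$ splits a subset of $P$ or of $B$. Conditions (ii) and (iii) pass to subsets,
so it is enough to check them on the final set $W_0$.

We can thus list, for each $v$, all pairs that guard $v$. Finding $2k+1$ disjoint
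ones is a maximum matching problem, which is solvable in polynomial
time~\cite{Edm}.
\end{proof}

\section{The combinatorial lemma}

A \emph{descending path} of a rooted tree is a sequence of nodes $u_m,\dots,u_0$,
with $m\geq0$, in which $u_i$ is the parent of $u_{i-1}$. The leaves in
$\De(u_m)\setminus\De(u_0)$ are said to \emph{hang} from this path.

\begin{lemma}\label{lem:tree}
Let $X$ be a nonempty set of leaves of a rooted binary tree. There are $2|X|-1$
descending paths such that a leaf hangs from one of them if and only if it is not
in $X$.
\end{lemma}

\begin{proof}
The nodes $u$ with $\De(u)\cap X\neq\varnothing$ form a subtree $T'$ which
contains the root and has $|X|$ leaves. So exactly $|X|-1$ nodes have two children
in $T'$. Removing the edges from these nodes to their children cuts $T'$ into
$2|X|-1$ descending paths.

On such a path $u_m,\dots,u_0$, each $u_i$ with $i\geq1$ has $u_{i-1}$ as its only
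child in $T'$. Hence no leaf of $X$ hangs from the path. Conversely, the lowest
ancestor in $T'$ of a leaf outside $X$ has exactly one child in $T'$. This
ancestor is therefore a node $u_i$, with $i\geq1$, of one of the paths, and the
leaf hangs from that path.
\end{proof}

\section{The $k^2$ kernel}

\begin{theorem}\label{thm:applies}
If $G$ has a solution of size at most $k$ and more than $32k^2+10k$ vertices, then
the guard rule applies to $G$.
\end{theorem}

\begin{proof}
Let $S$ be such a solution, and take a binary cotree of $H=G\vartriangle S$. Let
$X$ be a nonempty set of at most $2k$ vertices containing all edited vertices.
Lemma~\ref{lem:tree} gives at most $4k-1$ descending paths, and
\[
|V|>32k^2+10k>2k+(4k-1)(8k+4).
\]
So there is a descending path $u_m,\dots,u_0$ from which hangs a set $U$ of at
least $8k+5$ vertices, none of them edited. Pick $a\in\De(u_0)$. After
complementing $G$ and $H$ and exchanging the labels if necessary, we may assume
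that $a$ has at least $4k+3$ neighbors in $U$.

The sets $M_\ell=\De(u_\ell)\setminus\De(u_{\ell-1})$, for $1\leq\ell\leq m$,
partition $U$. The graphs $G$ and $H$ agree on every pair that meets $U$, so the
adjacency in $G$ of such a pair can be read from the cotree. In particular:
\begin{itemize}
\item[$(*)$] a vertex of $M_\ell$ is adjacent to all of $\De(u_{\ell-1})$ if
$u_\ell$ is labelled $\oplus$, and to none of it if $u_\ell$ is labelled $+$.
\end{itemize}
List $4k+3$ neighbors of $a$ in $U$, by nondecreasing index of the set $M_\ell$
containing them, as
\[
p_1,\dots,p_{2k+1},\ v,\ q_1,\dots,q_{2k+1}.
\]
It suffices to show that each $(p_r,q_r)$ guards $v$. Let $p=p_r\in M_i$ and
$q=q_r\in M_j$, and put
\[
W=M_i\cup\dots\cup M_j=\De(u_j)\setminus\De(u_{i-1}),
\]
as in Figure~\ref{fig:slice}. Then $a\notin W$ and $p,v,q\in P=W\cap N(a)$. We
check the three conditions.
\begin{itemize}
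\item[(i)] A vertex outside $\De(u_j)$ has the same lowest common ancestor with
all vertices of $W$, so it does not split $W$. By $(*)$, a vertex of
$\De(u_{i-1})$ has the same neighbors in $W$ as $a$, so it splits neither $P$ nor
$B=W\setminus N(a)$.
\item[(ii)] The graph $G[W\cup\{a\}]$ equals $H[W\cup\{a\}]$, which is a cograph.
\item[(iii)] Let $b\in B$, say $b\in M_\ell$. Applying $(*)$ to the pairs $ap$,
$aq$ and $ab$ shows that $u_i$ and $u_j$ are labelled $\oplus$ and that $u_\ell$
is labelled $+$. Hence $i<\ell<j$. By $(*)$ again, $q$ is adjacent to $p$ and to
$b$, while $b$ is not adjacent to $p$.\qedhere
\end{itemize}
\end{proof}

\begin{coro}\label{cor:kernel}
Cograph editing has a kernel with at most $32k^2+10k$ vertices. So do cograph
deletion and cograph completion.
\end{coro}

\begin{proof}
Apply the guard rule as long as possible. Each application removes a vertex, so by
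Lemma~\ref{lem:safe} we reach an equivalent instance in polynomial time. If it has
at most $32k^2+10k$ vertices, return it. Otherwise it is a negative instance by
Theorem~\ref{thm:applies}, and we return the negative instance $(P_4,0)$.

For the two variants, look at the set $S$ built in Lemma~\ref{lem:reinsert}. Each
of its pairs is either in $S'$ or a copy $b'x$ of a pair $bx\in S'$, and by (i)
the pair $b'x$ is an edge of $G$ exactly when $bx$ is. So if $S'$ consists only of
deletions, or only of insertions, then so does $S$. Complementation merely
exchanges these two cases. Hence the rule is safe for both variants, and
Theorem~\ref{thm:applies} applies to them as it stands.
\end{proof}

\end{document}
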